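\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Rey}{\mathcal{R}}
\newcommand{\We}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\de}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Cs}{C^\infty_{c,\sigma}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\err}[1]{\|#1\|_*}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gap}{Gap}

\begin{document}

\title[Second grade flow past an obstacle with arbitrary data]{On the 3D steady
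flow of a second grade fluid past an obstacle at arbitrary Reynolds and
Weissenberg numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Second grade fluid, exterior domain, large data, energy equality,
convex integration, wake}
\subjclass{35Q35, 76A05, 76D03}

\begin{abstract}
We prove that the steady flow of a second grade fluid past an arbitrary
three-dimensional Lipschitz obstacle exists for all Reynolds and Weissenberg
numbers, as a weak solution with finite Dirichlet integral which satisfies the
energy equality. No smallness or symmetry is assumed and the model is not
regularized. The solution differs from an Oseen wake by a field of finite
kinetic energy, and it is the classical solution when the data are small. The
proof rests on an alternative: penalized approximations either converge strongly
to a solution with bounded strain rate, or they leave a strict surplus of energy
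which pays for a convex integration.
\end{abstract}

\maketitle

\section{Introduction}

An incompressible fluid of second grade in steady motion obeys the equations
\begin{equation}\label{model}
\begin{gathered}
\rho_0\, v\cdot\nabla v+\nabla p=\dv\mathbf T+\rho_0 f,\qquad \dv v=0,\\
\mathbf T=\mu_0A+\alpha_1\big(v\cdot\nabla A+A\nabla v+(\nabla v)^TA\big)
+\alpha_2A^2 .
\end{gathered}
\end{equation}
Here $v$ is the velocity, $p$ the pressure, $f$ the body force, $\rho_0$ the
density and $\mu_0$ the viscosity. We write $(\nabla v)_{ij}=\de_jv_i$ and
$A=A(v)=2Dv=\nabla v+(\nabla v)^T$. In agreement with thermodynamics
\cite{DuFo} we take $\alpha_1>0$ and $\alpha_1+\alpha_2=0$.

The fluid fills an exterior Lipschitz domain $\Om=\R^3\setminus\DD$, where the
obstacle $\DD$ is the closure of a nonempty bounded open set, of size $L$. It
adheres to $\DD$ and has the velocity $\beta e_1$, $\beta>0$, at infinity. We take
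$L$, $\beta$ and $\mu_0\beta/L$ as units of length, velocity and stress, and
rescale $f$ accordingly. With the Reynolds number $\Rey=\rho_0\beta L/\mu_0$ and
the Weissenberg number $\We=\alpha_1\beta/(L\mu_0)$ the problem becomes
\begin{equation}\label{problem}
\begin{gathered}
-\dv T(v)+\nabla p=f,\qquad \dv v=0\qquad\text{in }\Om,\\
v=0\ \text{ on }\de\Om,\qquad v\to e_1\ \text{ as }|x|\to\infty,
\end{gathered}
\end{equation}
where
\[
T(v)=A+\We\big(v\cdot\nabla A+Q(\nabla v)\big)-\Rey\,v\otimes v,
\qquad Q(G)=G^TG-GG^T .
\]
Throughout the paper $f\in L^2(\Om)$ has bounded support, $v$ and $f$ are
extended by zero to $\DD$, and $u=v-e_1$.

We call $v\in W^{1,2}_\loc(\R^3)$ \emph{admissible} if $\dv v=0$, $v=0$ on $\DD$,
$u\in L^6$ and $\nabla u\in L^2$. Let $\TT$ be the space of solenoidal
$\ph\in C_c^\infty(\R^3)$ which are equal to a constant vector $\ph_\DD$ in a
neighbourhood of $\DD$. The action of $T(v)$ on $\nabla\ph$ is
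\[
N(v;\ph)=\int\big(A+\We\,Q(\nabla v)-\Rey\,v\otimes v\big):\nabla\ph
-\We\int A:(v\cdot\nabla)\nabla\ph .
\]
An admissible $v$ is a \emph{weak solution} if there is $F\in\R^3$ such that
\begin{equation}\label{weak}
N(v;\ph)=\int f\cdot\ph-F\cdot\ph_\DD\qquad\text{for all }\ph\in\TT .
\end{equation}
This is equivalent to the validity of the momentum equation in the sense of
distributions in $\Om$. The vector $F$ is determined by $v$ and is the force
exerted by the fluid on the obstacle. Formally testing by $u$ gives the
\emph{energy equality}
\begin{equation}\label{energy}
\int|\nabla u|^2=F\cdot e_1+\int f\cdot u .
\end{equation}
For $f=0$ it says that the power of the drag is exactly the viscous dissipation.

Our main result is an existence theorem with no restriction on the data.

\begin{theo}\label{main}
Let $\Om\subset\R^3$ be an exterior Lipschitz domain, let $f\in L^2(\Om)$ have
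bounded support, and let $\Rey>0$ and $\We>0$ be arbitrary. Then problem
\eqref{problem} has a weak solution satisfying the energy equality
\eqref{energy}. More precisely, at least one of the following holds:
\begin{itemize}
\item[(a)] there is such a solution with $\We\,|Dv|\le2$ almost everywhere;
\item[(b)] there are infinitely many such solutions.
\end{itemize}
\end{theo}

Two further theorems show that these solutions have a wake and that they extend
the classical theory. Let $\OO$ be the fundamental tensor of the Oseen operator
$-\Delta+\Rey\de_1$.

\begin{theo}\label{wake}
Every weak solution satisfies $u\in L^r(\Om)$ for $2<r\le6$, and
\[
u-\OO F_*\in L^2(\Om),\qquad\text{where }F_*=\int f-F .
\]
\end{theo}

\begin{theo}\label{unique}
There is an absolute constant $c_0>0$ with the following property. Let $\bar v$
be a weak solution such that
$\nabla\bar v\in L^{3/2}(\Om)\cap W^{1,2}(\Om)\cap W^{1,\infty}(\Om)$ and
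\[
\We\big(\|\nabla\bar v\|_{L^\infty(\Om)}+\|\nabla^2\bar v\|_{L^3(\Om)}\big)
+\Rey\|\bar v-e_1\|_{L^3(\R^3)}\le c_0 .
\]
Then every weak solution which satisfies \eqref{energy}, or \eqref{energy} with
$\le$ in place of $=$, is equal to $\bar v$.
\end{theo}

\begin{rem}
If $f=0$, then \eqref{energy} gives $F\cdot e_1>0$. The field $\OO F$ is square
integrable outside any cone around the positive $x_1$-axis, but not inside it
(see \cite[Section VII.3]{Ga}). By Theorem \ref{wake} the same is true of $u$.
\end{rem}

\begin{rem}
The small solutions of Konieczny and Kreml \cite{KK} are of the kind required in
Theorem \ref{unique}. Their uniform bound on $\nabla u$ in $W^{3,2}$ controls the
first two norms. H\"older's inequality and the weighted bounds of
\cite[Section 3.2]{KK} give $\nabla u\in L^{3/2}$ and
$\Rey\|u\|_3\le C\Rey^{\omega+3/p}$, in the notation used there. Thus for slow
flows Theorem \ref{main} returns the classical solution.
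\end{rem}

\begin{rem}
Theorem \ref{main} also holds in bounded Lipschitz domains, see Remark
\ref{bounded}. Its proof does not use the sign of $\Rey$, and the substitution
$v\mapsto-v$ changes the signs of both $\Rey$ and $\We$. So it holds for
$\alpha_1=-\alpha_2<0$ too, with $|\We|$ in (a).
\end{rem}

\begin{rem}
In case (b) the solutions are only known to be in $W^{1,2}_\loc$. We do not prove
a local energy inequality for them, nor pointwise decay for large data. Whether
classical solutions exist for all data remains open.
\end{rem}

For $\We=0$ existence for all data is the theorem of Leray \cite{Le}, and the wake
and the energy equality for his solutions go back to Babenko \cite{Ba}, see also
\cite{Ga}. For $\We>0$ large data have been treated in the plane, where the curl
of the momentum equation is a transport equation without stretching, see Girault
and Scott \cite{GS}. In three dimensions all published results that we know of
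need a smallness assumption. We refer to \cite{CoGa,BL,Be,CGR} for bounded
domains, and to Novotn\'y, Sequeira and Videman \cite{NSV} for the flow past an
obstacle. Konieczny and Kreml \cite{KK} showed that, for small $\Rey$ and $\We$,
the solution decays like $\OO$ up to an arbitrarily small loss in the exponents.

The difficulty is that the energy bounds only $\nabla v$ in $L^2$, while $Q$ is
not weakly continuous. A shear wave with gradient $a\otimes\xi$, where $\xi$ and
$a$ are orthonormal, dissipates energy at unit rate and exerts the stress
\[
P(\xi,a)=\We\,Q(a\otimes\xi)=\We(\xi\otimes\xi-a\otimes a).
\]
Weak limits of approximate solutions therefore carry an extra stress. Convex
integration can replace this stress by actual oscillations, but they dissipate,
and \eqref{energy} can be reached only if there is energy to spare. We add to the
equation a penalty stress which acts only where it absorbs strictly more work
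than is needed to reproduce it by oscillations. If the penalty survives in the
limit, it provides the surplus. If it does not, then no wave can gain energy from
the limit flow. The waves which exactly break even turn out to live only where
the fluid decelerates. Since their density is constant along streamlines, they
cannot exist, and the convergence is strong.

Several ingredients are known. Convex integration was brought to fluid mechanics
by De Lellis and Sz\'ekelyhidi \cite{DLS}, and Beekie and Novack \cite{BN} applied
it to the unsteady inviscid second grade equations. Our two building blocks are
variants of the Mikado pipes of \cite{DS} and of the intermittent shear flows of
\cite{BBV}. Pipes with a logarithmic profile were used by Zhao \cite{Zh} for the
steady Navier--Stokes equations. Demmel and Wiedemann \cite{DW} obtained
admissible solutions of the Euler equations for all data by regularizing a rough
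subsolution which has lost energy. In their setting a nonzero defect itself
leaves room for the perturbation. Here it may leave none, and the penalty and the
exclusion of the borderline case are the new elements which deal with this.

\section{Preliminaries}

Integrals and the norms $\|\cdot\|_p$ are taken over $\R^3$ unless another set is
indicated, and $|\cdot|$ is the Euclidean norm of a vector or matrix. The space
$\Cs(U)$ consists of the smooth solenoidal fields with compact support in $U$. We
write $g_\ep=g*\eta_\ep$ for a radial mollifier supported in $B_\ep$. We fix $R$
such that $\DD$ and the support of $f$ lie in $B_{R-1}$, and we put
\[
d(x)=\operatorname{dist}(x,\DD),\qquad M=2/\We .
\]
For a ball $B$ we use Korn's inequality
$\|z\|_{W^{1,4}(B)}\le C(\|Dz\|_{L^4(B)}+\|z\|_{L^4(B)})$. If $\DD\subset B$ and
$z=0$ on $\DD$, the last term can be omitted, and Hardy's inequality
$\|z/d\|_{L^p(B\cap\Om)}\le C\|\nabla z\|_{L^p(B)}$ holds for $p=2,4$.

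\subsection{Structure of the stress}

For solenoidal $v$ and $G=\nabla v$ we have
\begin{equation}\label{id1}
v\cdot\nabla A=2D(v\cdot\nabla v)-G^2-(G^T)^2,\qquad
\dv(v\cdot\nabla v)=\tr G^2 .
\end{equation}
These identities hold in distributions if $v\in W^{1,2}_\loc$. Since $Q(G):G=0$,
for $v\in W^{2,2}_\loc$ we also have
\begin{equation}\label{id2}
T(v):\nabla v=\tfrac12|A|^2
+v\cdot\nabla\big(\tfrac{\We}{4}|A|^2-\tfrac{\Rey}{2}|v|^2\big).
\end{equation}
In particular, for solenoidal $z\in W^{2,2}(\R^3)$ with compact support,
\begin{equation}\label{id3}
N(e_1+z;z)=\|\nabla z\|_2^2 .
\end{equation}
The next lemma is a form of the commutator lemma of DiPerna and Lions \cite{DL}.

\begin{lem}\label{comm}
If $\dv v=0$ and $\nabla v,g\in L^p$, $2\le p<\infty$, then
$v_\ep\cdot\nabla g_\ep-(v\cdot\nabla g)_\ep\to0$ in $L^{p/2}$. The same holds
locally.
\end{lem}

\begin{proof}
The difference equals
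\[
\int\nabla\eta_\ep(y)\cdot\big(v_\ep(x)-v(x-y)\big)\big(g(x-y)-g(x)\big)\,dy,
\]
and its norm is at most
$C\|\nabla v\|_p\sup_{|y|\le\ep}\|g(\cdot-y)-g\|_p$.
\end{proof}

Consequently \eqref{id2} remains true in distributions if $v\in W^{1,4}_\loc$ and
$v\cdot\nabla A\in L^{4/3}_\loc$.

We shall need to move a field away from the obstacle. Patching the vertical
directions of the Lipschitz charts gives a smooth compactly supported vector
field whose flow $X_t$ maps $\{d<ct\}$ into $\DD$ for some $c>0$ and all small
$t>0$. If $v$ is solenoidal and vanishes on $\DD$, its Piola transform
\begin{equation}\label{piola}
v^t=Y_t\,(v\circ X_t),\qquad Y_t=J_t(\nabla X_t)^{-1},\quad J_t=\det\nabla X_t,
\end{equation}
is solenoidal, vanishes on $\{d<ct\}$ and equals $v$ outside a fixed ball.

\subsection{Classical results}

We recall three known facts. The first is the interior estimate for the Stokes
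system (see \cite[Chapter IV]{Ga}). If $b,Z,k,f\in L^{4/3}(B_{2\rho})$ and
$-\Delta b+\nabla p=\dv Z+f$, $\dv b=k$ in $B_{2\rho}$, then
\begin{equation}\label{stokes}
\|\nabla b\|_{L^{4/3}(B_\rho)}+\inf_{c\in\R}\|p-c\|_{L^{4/3}(B_\rho)}
\le C\big\||Z|+|k|+\rho|f|+\rho^{-1}|b|\big\|_{L^{4/3}(B_{2\rho})}
\end{equation}
with an absolute constant.

The second concerns Young measures, for which we refer to \cite{Bal}.

\begin{theo}[Tartar \cite{Ta}]\label{tartar}
Let $v_n\rightharpoonup v$ in $W^{1,4}_\loc(\R^3)$, $\dv v_n=0$, and let
$\nabla v_n$ generate the Young measure $\nu_x$. For a.e.\ $x$ there are finitely
many (possibly no) numbers $m_j>0$ and orthonormal pairs $(\xi_j,a_j)$ such that
\begin{equation}\label{waves}
\int q\big(G-\nabla v(x)\big)\,d\nu_x(G)=\sum_jm_j\,q(a_j\otimes\xi_j)
\end{equation}
for all quadratic forms $q$.
\end{theo}

In its usual form Tartar's theorem says that the left-hand side is nonnegative
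whenever $q\ge0$ on the wave cone $\{a\otimes\xi:a\cdot\xi=0\}$. Formula
\eqref{waves} follows by separation and Carath\'eodory's theorem in the
finite-dimensional space of second moments.

The third fact is a multiplier theorem.

\begin{theo}[H\"ormander {\cite[Theorem 1.11]{Ho}}]\label{horm}
Let $1<b<\infty$. If $|\{\xi:|h(\xi)|>t\}|\le Ct^{-b}$ for all $t>0$, then the
Fourier multiplier $h$ is bounded from $L^p$ to $L^q$ whenever
$1<p\le2\le q<\infty$ and $1/p-1/q=1/b$.
\end{theo}

\subsection{Measuring errors}

We identify a symmetric tensor $S\in L^1(\Om)$ with the functional
$\ph\mapsto\int S:\nabla\ph$ on $\TT$. Scalar multiples of the identity give the
zero functional. For a linear functional $g$ on $\TT$ let $\err g$ be the infimum
of $\|S\|_{L^1(\Om)}$ over all symmetric $S$ representing $g$.

\begin{lem}\label{errors}
Let $B\supset\DD$ be a ball and
\[
g_k(\ph)=\int E_k:\nabla\ph+\int_BE_k':\nabla\ph+\int_Bh_k\cdot(\ph-\ph_\DD).
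\]
Assume that $E_k$ is symmetric, $\|E_k\|_1+\|E'_k\|_{L^{4/3}(B)}\to0$, and $h_k$
is bounded in $L^1(B)$ and tends to zero weakly in the sense of measures on
$\overline B$. Then $\err{g_k}\to0$.
\end{lem}

\begin{proof}
By Korn's inequality the fields $\ph-\ph_\DD$ with $\|D\ph\|_{L^4(B)}\le1$ form a
bounded set in $W^{1,4}(B)$, hence a precompact set in $C(\overline B)$. So the
last two terms are bounded by $o(1)\|D\ph\|_{L^4(B\cap\Om)}$. By the Hahn--Banach
theorem they are represented by a symmetric tensor which is small in
$L^{4/3}(B\cap\Om)$, hence in $L^1$.
\end{proof}

Once a vector $F$ has been fixed, we define for admissible $v$
\begin{align*}
\Res(v)(\ph)&=N(v;\ph)+F\cdot\ph_\DD-\int f\cdot\ph,\\
\Gap(v)&=F\cdot e_1+\int f\cdot u-\|\nabla u\|_2^2 .
\end{align*}
We are looking for $F$ and $v$ with $\Res(v)=0$ and $\Gap(v)=0$.

\section{The proof of Theorem \ref{main}}

For a vector $v\ne0$ let $\FF(v)$ be the set of orthonormal pairs $(\xi,a)$ with
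$\xi\cdot v=0$, and let $\KK(v)$ be the convex hull of the tensors $P(\xi,a)$,
$(\xi,a)\in\FF(v)$. Put $\KK(0)=\{0\}$. Sections \ref{s:pen}--\ref{s:border} are
devoted to the following alternative.

\begin{prop}\label{alt}
There exist $F\in\R^3$, an admissible $v\in W^{1,4}_\loc(\R^3)$ with
$v\cdot\nabla v\in W^{1,4/3}_\loc(\R^3)$, a function $0\le m\in L^1$ and
symmetric tensors $S',S''\in L^1$ such that
\[
\Res(v)+S'+S''=0,\qquad S'(x)\in m(x)\KK(v(x))\ \text{ a.e.},
\]
and one of the following holds:
\begin{itemize}
\item[(i)] $S'=S''=0$, $\Gap(v)=0$ and $|Dv|\le M$ a.e.;
\item[(ii)] $\Gap(v)>\int m+M\|S''\|_1$.
\end{itemize}
\end{prop}

Case (i) is statement (a) of Theorem \ref{main}. In Sections
\ref{s:smooth}--\ref{s:end} we show that (ii) implies (b).

\subsection{The penalized problem}\label{s:pen}

Let $\omega$ be the probability measure on $\FF(v)$ for which $\xi$ is uniform on
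its circle and, given $\xi$, so is $a$. Let $\vartheta=\min\{1,|v|\}$. For a
symmetric matrix $B$ we define
\begin{gather*}
\varrho(v,B)=\vartheta\int_{\FF(v)}(P:B-1)_+\,d\omega,\qquad
\sigma'(v,B)=\vartheta\int_{\FF(v)}(P:B-1)_+P\,d\omega,\\
\sigma''(B)=(|B|-M)_+|B|\,B,\qquad \sigma=\sigma'+\sigma'',\\
s(v,B)=\vartheta\int_{\FF(v)}(P:B-1)_+^2\,d\omega+(|B|-M)_+^2|B|^2,
\end{gather*}
where the integrals are replaced by zero if $v=0$. All these functions are
continuous, and
\begin{equation}\label{sigma}
\sigma'\in\varrho\,\KK(v),\qquad \sigma:B=\varrho+M|\sigma''|+s .
\end{equation}
Moreover $|\sigma|\le C(1+|B|^3)$ and $\sigma:B\ge\max\{0,\frac12|B|^4-C\}$. The
first two terms in the formula for $\sigma:B$ will be the cost of reproducing
$\sigma$ by oscillations, and $s$ is the surplus.

Fix $\ph^0\in\TT$ supported in $B_R$ with $\ph^0_\DD=e_1$. For $n>R$ let $V_n$ be
the closure of $\Cs(\Om\cap B_n)$ in $W^{2,2}$. For $u\in-\ph^0+V_n$ and
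$v=e_1+u$ put
\[
L_n(u;\ph)=\frac1n\int\Delta u\cdot\Delta\ph+N(v;\ph)
+\int\sigma(v,Dv):\nabla\ph-\int f\cdot\ph .
\]
By \eqref{id3}, $L_n(u;u)=I_n(u)-\int f\cdot u$, where
\[
I_n(u)=\frac1n\|\Delta u\|_2^2+\|\nabla u\|_2^2+\int\sigma(v,Dv):Dv .
\]
Apart from its first term, $L_n(u;\ph^0)$ is at most cubic in
$\|v\|_{W^{1,4}(B_R)}\le C\|Dv\|_{L^4(B_R)}$, while $I_n$ controls the fourth power
of this norm. Hence
\[
L_n(u;u+\ph^0)\ge\tfrac12I_n(u)-C
\]
with $C$ independent of $n$. The nonlinear terms are compact, since $V_n$ embeds
compactly into $W^{1,4}\cap L^\infty$. Galerkin's method and Brouwer's theorem
therefore give $u_n\in-\ph^0+V_n$ such that $L_n(u_n;\ph)=0$ for all $\ph\in V_n$,
and $I_n(u_n)\le C$.

It follows that $L_n(u_n;\ph)=-F_n\cdot\ph_\DD$ for all $\ph\in\TT$ supported in
$B_n$, with a bounded sequence $F_n\in\R^3$, and that
\begin{equation}\label{enn}
I_n(u_n)=F_n\cdot e_1+\int f\cdot u_n .
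\end{equation}
By the inequalities of Sobolev and Korn, $v_n=e_1+u_n$ is bounded in $W^{1,4}$ on
every unit ball, uniformly with respect to the ball.

\subsection{The limit and its defect}

Along a subsequence, $F_n\to F$, and $v_n\to v$ weakly in $W^{1,4}_\loc$ and
locally uniformly. The limit $v$ is admissible, bounded and uniformly continuous.
We may assume that $\nabla v_n$ generates a Young measure $\nu_x$. We denote by
$\av\cdot$ the average over $G$ with respect to $\nu_x$, and by $B$ the symmetric
part of $G$. With the notation of Theorem \ref{tartar}, put
\[
\mu=\av{|G-\nabla v|^2}=\sum_jm_j,\qquad
S_0=\We\av{Q(G-\nabla v)}=\sum_jm_jP(\xi_j,a_j),
\]
\[
m=\mu+\av{\varrho(v,B)},\qquad S'=S_0+\av{\sigma'(v,B)},\qquad
S''=\av{\sigma''(B)},\qquad S=S'+S'' .
\]
Note that $\mu\in L^2_\loc(\R^3)$ and $S\in L^{4/3}_\loc(\R^3)$. Passing to the
limit in the equation gives $\Res(v)+S=0$. From \eqref{enn}, \eqref{sigma} and
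lower semicontinuity we get
\begin{equation}\label{gap}
\Gap(v)\ge\int m+M\|S''\|_1+\int\av{s(v,B)} .
\end{equation}
In particular $m,S',S''\in L^1$.

\begin{lem}\label{transport}
We have $v_n\cdot\nabla v_n\to v\cdot\nabla v$ in $L^2_\loc(\Om)$ and
$v\cdot\nabla v\in W^{1,4/3}_\loc(\R^3)$. Moreover $\xi_j\cdot v=0$ for all $j$ and
a.e.\ $x$.
\end{lem}

\begin{proof}
Let $G_n=\nabla v_n$ and $\sigma_n=\sigma(v_n,Dv_n)$. By de Rham's theorem there is
a pressure $p_n$ such that
\begin{equation}\label{eqn}
\tfrac1n\Delta^2v_n-\dv\big(T(v_n)+\sigma_n\big)+\nabla p_n=f
\quad\text{in }\Om\cap B_n .
\end{equation}
By \eqref{id1}, the field $b_n=v_n+\We\,v_n\cdot\nabla v_n-\frac1n\Delta v_n$ solves
\begin{gather*}
-\Delta b_n+\nabla p_n=\dv Z_n+f,\qquad \dv b_n=\We\tr G_n^2,\\
Z_n=\We\big(Q(G_n)+(\tr G_n^2)I-G_n^2-(G_n^T)^2\big)-\Rey\,v_n\otimes v_n+\sigma_n .
\end{gather*}
Here $Z_n$ is bounded in $L^{4/3}_\loc(\R^3)$, and $\frac1n\Delta v_n\to0$ in $L^2$.
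By \eqref{stokes}, $b_n$ is bounded in $W^{1,4/3}_\loc(\Om)$, and $p_n$, suitably
normalized, in $L^{4/3}_\loc(\Om)$. The embedding of $W^{1,4/3}$ into $L^2$ is
locally compact, which proves the convergence. Hence
$0=\av{|(G-\nabla v)v|^2}=\sum_jm_j(\xi_j\cdot v)^2$.

The limit $b=v+\We\,v\cdot\nabla v$ solves a Stokes system in $\Om$ with data in
$L^{4/3}_\loc(\R^3)$. Hardy's inequality gives $b/d\in L^{4/3}(\Om\cap B)$ for every
ball $B$. Summing \eqref{stokes} over a Whitney covering we find
$\nabla b\in L^{4/3}(\Om\cap B_R)$. Since $b/d\in L^{4/3}$, the extension of $b$ by
zero is in $W^{1,4/3}_\loc(\R^3)$.
\end{proof}

By \eqref{id1} it follows that $T(v)\in L^{4/3}_\loc(\R^3)$. Passing to a further
subsequence, $p_n\rightharpoonup p$ in $L^{4/3}_\loc(\Om)$, and
\begin{equation}\label{eql}
-\dv\big(T(v)+S\big)+\nabla p=f\quad\text{in }\Om .
\end{equation}

\begin{lem}\label{local}
For every nonnegative $\chi\in W^{1,4}$ with compact support in $\Om$,
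\begin{equation}\label{loc}
\int\chi\,(\mu-S:Dv)\le\frac\We2\int\mu\,v\cdot\nabla\chi .
\end{equation}
Moreover $\mu=0$ a.e.\ on $\{v=0\}$.
\end{lem}

\begin{proof}
By density we may take $\chi$ smooth. We test \eqref{eqn} by $\chi v_n$ and use
\eqref{id2}. The fourth order term is bounded below by
$-\frac Cn\|\Delta v_n\|_2$, and $\sigma_n:Dv_n\ge0$. With $A_n=A(v_n)$ we obtain
\begin{multline*}
\frac12\int\chi|A_n|^2-\int\Big(\frac\We4|A_n|^2-\frac\Rey2|v_n|^2\Big)
v_n\cdot\nabla\chi\\
+\int\big(T(v_n)+\sigma_n-p_nI\big):(v_n\otimes\nabla\chi)
\le\int\chi f\cdot v_n+o(1).
\end{multline*}
The third integral tends to $\int(T(v)+S-pI):(v\otimes\nabla\chi)$. Indeed, its only
term with second derivatives is $\We$ times
\[
\int(v_n\cdot\nabla A_n):(v_n\otimes\nabla\chi)
=-\int A_n:\big((v_n\cdot\nabla v_n)\otimes\nabla\chi
+v_n\otimes(v_n\cdot\nabla)\nabla\chi\big),
\]
which converges by Lemma \ref{transport}. Also
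$|A_n|^2\rightharpoonup|A|^2+2\mu$ in $L^2_\loc$.

We may test \eqref{eql} by $\chi v$, and \eqref{id2} holds for $v$ by Lemma
\ref{comm}. This gives the corresponding equality for $v$, with the additional
term $\int\chi S:Dv$ on the left. Subtracting it we get \eqref{loc}.

Now take $\chi=\zeta\,\beta(|v|^2/\tau^2)$, where $0\le\zeta\in C_c^\infty(\Om)$,
$0\le\beta\in C_c^\infty(-1,1)$ and $\beta(0)=1$. Then
\[
|v\cdot\nabla\chi|\le C\,(|v|+|Dv|)\,1_{\{0<|v|\le\tau\}} .
\]
Let $\tau\to0$. Since $Dv=0$ a.e.\ on $\{v=0\}$, dominated convergence gives
$\int_{\{v=0\}}\zeta\mu\le0$.
\end{proof}

Lemmas \ref{transport} and \ref{local}, together with \eqref{sigma}, show that
$S'\in m\KK(v)$ a.e., and that $m=0$ a.e.\ on $\{v=0\}$.

\subsection{The borderline case}\label{s:border}

Suppose that (ii) fails. By \eqref{gap}, $s(v(x),B)=0$ for $\nu_x$-a.e.\ $G$ and
a.e.\ $x$. This means that $|B|\le M$ and, if $v(x)\ne0$,
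\begin{equation}\label{stable}
P(\xi,a):B\le1\qquad\text{for all }(\xi,a)\in\FF(v(x)).
\end{equation}
The mean value $Dv(x)$ satisfies the same inequalities. Moreover $\varrho$ and
$\sigma$ vanish $\nu_x$-a.e., so that $S''=0$, $S=S_0$, $m=\mu$ and
$\Gap(v)=\int\mu$. To obtain (i) it remains to show that $\mu=0$.

Choose $\zeta_k\in C_c^\infty(\Om)$ with $0\le\zeta_k\le1$, $\zeta_k\to1$ and
$|\nabla\zeta_k|\le Cd^{-1}1_{\{d<1/k\}}+C/k$. We know that
$\mu\in L^1\cap L^2_\loc(\R^3)$ and that $v$ is bounded. With Hardy's inequality
this gives
\begin{equation}\label{cut}
\int\mu\,|v|\,|\nabla\zeta_k|\to0 .
\end{equation}
By \eqref{stable},
\[
\mu-S:Dv=\sum_jm_j\big(1-P(\xi_j,a_j):Dv\big)\ge0 .
\]
Taking $\chi=\zeta_k$ in \eqref{loc} we see that this function vanishes a.e.

Fix a typical point $x$ with $\mu(x)>0$. Then $v(x)\ne0$, and we put
$e=v(x)/|v(x)|$. Let $(\xi,a)$ be one of the pairs $(\xi_j,a_j)$. We have shown that
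$P(\xi,a):Dv=1$. In view of \eqref{stable}, $P(\xi,a):B=1$ for $\nu_x$-a.e.\ $G$, so
$(\xi,a)$ maximizes $P:B$ over $\FF(v(x))$ for almost all these $B$. The set
$\FF(v(x))$ is invariant under rotations about $e$. Differentiating along them
gives
\[
\ell(G):=(e\times\xi)\cdot B\xi-(e\times a)\cdot Ba=0
\qquad\text{for $\nu_x$-a.e.\ }G .
\]
The function $\ell$ is linear. Using \eqref{waves} with $q=\ell^2$ we conclude that
\[
0=\ell(a\otimes\xi)=(e\times\xi)\cdot a .
\]
Since $e$, $\xi$ and $\xi'=e\times\xi$ are orthonormal and $a\perp\xi$, it follows
that $a=\pm e$. Therefore
\[
\xi\cdot Dv\,\xi=e\cdot Dv\,e+1/\We .
\]
The pair $(\xi,\xi')$ also lies in $\FF(v(x))$, so \eqref{stable} gives
$\xi'\cdot Dv\,\xi'\ge e\cdot Dv\,e$. As $\tr Dv=0$, we arrive at
$e\cdot Dv\,e\le-1/(3\We)$, that is,
\[
v\cdot\nabla|v|^2\le-\frac{2}{3\We}|v|^2\qquad\text{a.e.\ on }\{\mu>0\}.
\]
Finally we take $\chi=\zeta_k|v|^2$ in \eqref{loc}. The left-hand side is zero, and
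\eqref{cut} yields $0\le-\frac13\int\mu|v|^2$. Since $\mu=0$ on $\{v=0\}$, we get
$\mu=0$. Proposition \ref{alt} is proved.

\subsection{Smoothing}\label{s:smooth}

From now on the vector $F$ is fixed.

\begin{lem}\label{smooth}
Let $v$ and $S=S'+S''$ be as constructed above. For every $\delta>0$ there is a
smooth admissible $\tilde v$ such that
\[
\|\nabla(\tilde v-v)\|_2+\|\tilde v-v\|_\infty+\err{\Res(\tilde v)+S}\le\delta .
\]
\end{lem}

\begin{proof}
For the fields \eqref{piola} we have
\[
v^t\cdot\nabla v^t=(v^t\cdot\nabla Y_t)(v\circ X_t)
+J_tY_t\,(v\cdot\nabla v)\circ X_t .
\]
Hence $v^t\to v$ in $W^{1,4}_\loc$ and $v^t\cdot\nabla v^t\to v\cdot\nabla v$ in
$W^{1,4/3}_\loc$ as $t\to0$. By \eqref{id1}, $T(v^t)-T(v)\to0$ in $L^1(\R^3)$. Take
$\tilde v=(v^t)_\ep$ with $t$ small and then $\ep<ct$ small. This field is smooth
and admissible, and the first two norms are small.

With $\Sigma=T(v)+S$, the functional
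$\Res(\tilde v)+S=\Res(\tilde v)-\Res(v)$ is represented by
\[
T(\tilde v)-T(v)=\big[T(\tilde v)-T(v^t)_\ep\big]+\big[T(v^t)-T(v)\big]_\ep
-\big[S_\ep-S\big]+\big[\Sigma_\ep-\Sigma\big].
\]
The first three brackets are small in $L^1(\R^3)$. For the first one we use
$\nabla v^t\in L^2$, Lemma \ref{comm} with $p=2$, and the bound
$\|z_\ep\otimes z_\ep-(z\otimes z)_\ep\|_1\le C\ep^2\|\nabla z\|_2^2$.

The last bracket tends to zero in $L^1_\loc$. Let $\chi\in C_c^\infty(B_{R+1})$ be
equal to $1$ on $B_R$. By \eqref{eql}, $\Pi=\Sigma-pI$ is divergence free for
$|x|>R-1$. So for $\ph\in\TT$ and $\ep<\frac12$,
\[
\int(1-\chi)(\Sigma_\ep-\Sigma):\nabla\ph=\int h^\ep\cdot\ph,\qquad
h^\ep=(\Pi_\ep-\Pi)\nabla\chi .
\]
Here $h^\ep\to0$ in $L^1$, and $\int h^\ep=\int\Pi\,\nabla(\chi_\ep-\chi)=0$, so that
$\ph$ can be replaced by $\ph-\ph_\DD$. Lemma \ref{errors} gives
$\err{\Sigma_\ep-\Sigma}\to0$.
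\end{proof}

\subsection{Pipes and sheets}

Let $v$ be smooth and admissible and let $w\in\Cs(\Om)$. The functional
$\Res(v+w)-\Res(v)$ is represented by the symmetric tensor
\begin{equation}\label{expand}
T(v+w)-T(v)=\We\big(v\cdot\nabla A(w)+w\cdot\nabla A(w)+Q(\nabla w)\big)+E,
\end{equation}
where $|E|\le C(|w|+|w|^2+|\nabla w|)$. The constant depends on $v$ and on a
compact set containing the support of $w$.

We say that a pair $(S,\kappa)$, with $S\in L^1(\Om)$ symmetric and $\kappa\ge0$, is
\emph{attainable} if for every smooth admissible $v$ and every $\delta>0$ there is
$w\in\Cs(\Om)$ with
\begin{equation}\label{attain}
\|w\|_2+\big|\|\nabla w\|_2^2-\kappa\big|+\err{\Res(v+w)-\Res(v)-S}\le\delta .
\end{equation}
Such fields $w$ tend to zero weakly in $W^{1,2}$ as $\delta\to0$, and therefore
\begin{equation}\label{gapdrop}
\Gap(v+w)\to\Gap(v)-\kappa .
\end{equation}
For the same reason the sum of two attainable pairs is attainable: one adds the two
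perturbations one after the other. Limits of attainable pairs in $L^1\times\R$ are
attainable as well.

The first building block produces an arbitrary stress.

\begin{lem}[Pipes]\label{pipes}
Every pair $(S,\kappa)$ with $\kappa\ge M\|S\|_1$ is attainable.
\end{lem}

\begin{proof}
It suffices to prove that
\begin{equation}\label{bar}
\Big(-\tfrac32\We\,g^2\,a\otimes a,\ \int g^2\Big)
\end{equation}
is attainable for $g\in C_c^\infty(\Om)$ and $|a|=1$. Indeed, $g^2$ can then be
replaced by any nonnegative integrable function. Summing over an orthonormal basis
shows that $(0,\kappa)$ is attainable. A constant matrix with eigenvalues
$\lambda_1\ge\lambda_2\ge\lambda_3$ and orthonormal eigenvectors $a_i$ can be written as
\[
S=\lambda_1I-\sum_i(\lambda_1-\lambda_i)\,a_i\otimes a_i,
\]
and its cost per unit volume is
\[
\frac2{3\We}\sum_i(\lambda_1-\lambda_i)
=\frac2\We\Big(\lambda_1-\frac{\tr S}3\Big)\le M|S| .
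\]
A general $S$ is a limit of step functions.

\emph{The profile.} Choose coordinates $x=(y,x_3)$ with $a=e_3$. Fix $l\in(0,1)$ and
a radial cut-off $\chi_l$ in $\R^2$, supported in $|y|<l/2$ and equal to $1$ near the
origin. For small $r>0$ put
\[
\rho^2=|y|^2+r^2,\qquad \Psi=c_r\,\chi_l\,\rho^2\log\rho^2,\qquad \psi=\Delta\Psi,
\]
where $c_r>0$ is chosen so that $\|\nabla\psi\|_{L^2(\R^2)}=1$. One computes
\[
\Delta(\rho^2\log\rho^2)=4\big(\log\rho^2+2-r^2\rho^{-2}\big),\qquad
\Delta^2(\rho^2\log\rho^2)=32\,r^4\rho^{-6}.
\]
The gradient of the first function has modulus at least $8|y|\rho^{-2}$, so
$c_r\to0$ as $r\to0$. The integral of the second does not depend on $r$, so
$\|\Delta\psi\|_{L^1(\R^2)}\le Cc_r$. With $\Lambda=1+|\log\rho|$ and constants
independent of $r$,
\[
|\nabla\Psi|\le Cc_r\rho\Lambda,\quad |\nabla^2\Psi|\le Cc_r\Lambda,\quad
|\nabla^3\Psi|\le Cc_r\rho^{-1},\quad |\nabla^4\Psi|\le Cc_r\rho^{-2}.
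\]

\emph{One pipe.} For $\gamma\in C_c^\infty(\R)$ consider the solenoidal field
\[
w=\gamma(x_3)\psi(y)\,e_3-\gamma'(x_3)\nabla\Psi(y),
\]
and assume that its support lies in $\Om$. The bounds above give
\begin{gather*}
\nabla w=\gamma\,e_3\otimes\nabla\psi+O(c_r\Lambda),\qquad
|w\cdot\nabla A(w)|\le Cc_r^2\Lambda\rho^{-1},\\
Q(\nabla w)=\gamma^2\big(\nabla\psi\otimes\nabla\psi-|\nabla\psi|^2e_3\otimes e_3\big)
+O(c_r^2\Lambda\rho^{-1}),\\
\|w\|_2+\|\nabla w\|_{4/3}+\|\Delta w\|_1\le Cc_r,\qquad
\|\nabla w\|_2^2\to\int_\R\gamma^2 .
\end{gather*}
Thus $E$ and $w\cdot\nabla A(w)$ in \eqref{expand} tend to zero in $L^1$. Next,
$\dv(v\cdot\nabla A(w))=\dv(\Delta w\otimes v+A(w)(\nabla v)^T)$ and
$\dv(v\otimes\Delta w)=(\Delta w\cdot\nabla)v$. Hence
\begin{multline*}
\int(v\cdot\nabla A(w)):\nabla\ph
=\int(\Delta w\otimes v+v\otimes\Delta w):\nabla\ph\\
+\int A(w)(\nabla v)^T:\nabla\ph
+\int\big((\Delta w\cdot\nabla)v\big)\cdot(\ph-\ph_\DD).
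\end{multline*}
By Lemma \ref{errors} this functional tends to zero in $\err\cdot$ as $r\to0$.

It remains to consider the main part of $Q(\nabla w)$. Let $q=|\nabla\psi|^2$,
regarded as a function of $|y|$, and
\[
q_1=q-\int_{|y|}^\infty q(t)\,\frac{dt}t .
\]
Then $\dv_y(\nabla\psi\otimes\nabla\psi)=\nabla_yq_1$ and $\int_{\R^2}q_1=\frac12$.
Since $\dv\ph=0$,
\[
\int\gamma^2\big(\nabla\psi\otimes\nabla\psi-q\,e_3\otimes e_3\big):\nabla\ph
=\int(\gamma^2)'\,(q+q_1)\,(\ph-\ph_\DD)\cdot e_3 .
\]
The function $q+q_1$ has integral $\frac32$ and $L^1$ norm at most $\frac52$. As
$r\to0$ it tends to zero uniformly away from the origin, so it converges to
$\frac32$ times the Dirac mass.

\emph{Many pipes.} Place one pipe on each line $\{y_0\}\times\R$,
$y_0\in l\mathbb Z^2$, with $\gamma=l\,g(y_0,\cdot)$. Finitely many of them are
nonzero. For small $l$ their supports are disjoint and lie in $\Om$. Let $w$ be
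their sum, and let first $r\to0$ and then $l\to0$. Then $\|w\|_2\to0$, and
$\|\nabla w\|_2^2\to\int g^2$ by convergence of Riemann sums. Up to errors which
vanish in $\err\cdot$ as $r\to0$, we have found that $\Res(v+w)-\Res(v)$ has the form
$\int h\cdot(\ph-\ph_\DD)$. Here $h$ is bounded in $L^1$ uniformly in $r$ and $l$, and
it converges weakly to $\frac32\We\,\de_3(g^2)e_3$. Finally,
\[
\int\tfrac32\We\,\de_3(g^2)\,(\ph-\ph_\DD)\cdot e_3
=-\int\tfrac32\We\,g^2\,e_3\otimes e_3:\nabla\ph .
\]
Lemma \ref{errors}, applied to a diagonal sequence, shows that \eqref{bar} is
attainable.
\end{proof}

Pipes are too expensive to reproduce $S'$. The second building block does this at
the exact cost $\int m$, by oscillating across stream surfaces.

\begin{lem}[Sheets]\label{sheets}
Let $v$ be smooth and admissible, $U$ a ball with $\overline U\subset\Om$, $m_0>0$ and
$0<\tau<\frac1{10}$. Let $(\xi_0,a_0)$ be an orthonormal pair with
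$|\xi_0\cdot v|<\tau|v|$ on $\overline U$. For every $\delta>0$ there is $w\in\Cs(U)$
such that
\begin{gather*}
\|w\|_\infty+\big|\|\nabla w\|_2^2-m_0|U|\big|\le\delta,\\
\err{\Res(v+w)-\Res(v)-m_01_UP(\xi_0,a_0)}\le C_1\We\,\tau\,m_0|U|+\delta,
\end{gather*}
where $C_1$ is an absolute constant.
\end{lem}

\begin{proof}
The field $v$ does not vanish in $U$. By the flow box theorem, near each point of
$U$ there is a smooth function $\theta$ such that $v\cdot\nabla\theta=0$,
$\nabla\theta\ne0$ and $\xi=\nabla\theta/|\nabla\theta|$ satisfies
$|\xi-\xi_0|\le3\tau$. Let $a$ be the normalized projection of $a_0$ on $\xi^\perp$.
Then $|P(\xi,a)-P(\xi_0,a_0)|\le C_1\We\tau$. By Vitali's theorem, finitely many
disjoint balls $U'$ carrying such functions cover $U$ up to a set of arbitrarily
small measure. It is therefore enough to show, for $g\in C_c^\infty(U')$, that
\eqref{attain} can be achieved at $v$ with $S=g^2P(\xi,a)$, $\kappa=\int g^2$,
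$w\in\Cs(U')$ and $\|w\|_\infty\le\delta$.

Given $\ep>0$, choose a smooth $1$-periodic function $h$ with $\int_0^1(h'')^2=1$ and
$\int_0^1|h''|\le\ep$. Put $b=a\times\xi$ and
\[
w=\lambda^{-2}\curl\big(h(\lambda\theta)\,g\,|\nabla\theta|^{-2}b\big)
=\lambda^{-1}h'(\lambda\theta)\,g\,|\nabla\theta|^{-1}a+\lambda^{-2}h(\lambda\theta)V,
\]
where $V$ is a fixed smooth field. As $\lambda\to\infty$,
\[
w=O(\lambda^{-1}),\qquad
\nabla w=h''(\lambda\theta)\,g\,a\otimes\xi+O(\lambda^{-1}),\qquad
\|\nabla w\|_2^2\to\int g^2 .
\]
Since $v\cdot\nabla\theta=0$ and $w\cdot\nabla\theta=O(\lambda^{-2})$,
\[
|v\cdot\nabla A(w)|\le C|h''(\lambda\theta)|+O(\lambda^{-1}),\qquad
w\cdot\nabla A(w)=O(\lambda^{-1}),
\]
with $C$ independent of $h$. So \eqref{expand} equals
$h''(\lambda\theta)^2g^2P(\xi,a)$ up to a symmetric tensor whose $L^1$ norm is at
most $C\ep+o(1)$.

Let $k=(h'')^2-1$. We have $P(\xi,a)=\We(I-Y)$ with $Y=2a\otimes a+b\otimes b$, and
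$Y\nabla\theta=0$. Hence
\[
\int k(\lambda\theta)\,g^2P(\xi,a):\nabla\ph
=\We\int k(\lambda\theta)\,\dv(g^2Y)\cdot(\ph-\ph_\DD).
\]
The functions $k(\lambda\theta)$ are bounded and tend weakly to zero. By Lemma
\ref{errors} this functional tends to zero in $\err\cdot$. It remains to choose $\ep$
small and then $\lambda$ large.
\end{proof}

\subsection{Existence of solutions}\label{s:end}

We call a smooth admissible field $z$ \emph{strict} if
\[
\Gap(z)>M\err{\Res(z)} .
\]
Assume that case (ii) of Proposition \ref{alt} holds. We first construct a strict
field.

Let $0<\tau<\frac1{10}$. The set $\{v\ne0\}$ is an open subset of $\Om$, and $S'$
vanishes a.e.\ outside it. At almost every Lebesgue point $x$ of $(m,S')$ in this
set, $S'(x)$ is a finite combination of tensors $P(\xi,a)$ with
$(\xi,a)\in\FF(v(x))$, whose nonnegative coefficients sum to $m(x)$. By Vitali's
theorem and the continuity of $v$, we find finitely many balls $U_j$, not
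necessarily distinct, numbers $m_j>0$ and orthonormal pairs $(\xi_j,a_j)$ such that
$\overline U_j\subset\Om$ and
\begin{gather*}
|\xi_j\cdot v|<\tau|v|\quad\text{on }\overline U_j,\\
\Big\|S'-\sum_jm_j1_{U_j}P(\xi_j,a_j)\Big\|_1\le\tau,\qquad
\sum_jm_j|U_j|\le\int m+\tau .
\end{gather*}
The first condition persists under uniformly small perturbations of $v$. We can
therefore apply Lemma \ref{smooth}, and then Lemma \ref{sheets} for each $j$ in turn,
always with sufficiently small $\delta$. As in \eqref{gapdrop}, the resulting smooth
admissible field $z_0$ satisfies
\[
\Gap(z_0)\ge\Gap(v)-\int m-2\tau,\qquad
\err{\Res(z_0)+S''}\le C\tau,
\]
with $C$ independent of $\tau$. By (ii), $z_0$ is strict if $\tau$ is small.

Now let $\delta_0>0$ and suppose that $z_k$ is strict. Choose a symmetric $S_k$ and a
number $\kappa_k$ such that $\Res(z_k)+S_k=0$ and
\[
\max\big\{M\|S_k\|_1,\tfrac34\Gap(z_k)\big\}<\kappa_k<\Gap(z_k).
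\]
By Lemma \ref{pipes} and \eqref{gapdrop} there is $w_k\in\Cs(\Om)$ such that
$z_{k+1}=z_k+w_k$ is strict and
\[
\Gap(z_{k+1})\le\tfrac12\Gap(z_k),\qquad \|\nabla w_k\|_2^2\le\Gap(z_k),\qquad
\|w_k\|_2\le2^{-k}\delta_0 .
\]
The series $\sum w_k$ converges in $W^{1,2}(\R^3)$, so $z_k$ tends to an admissible
field $z$. Both $\Gap$ and $N(\cdot\,;\ph)$ are continuous under this convergence, and
\[
|\Res(z_k)(\ph)|\le M^{-1}\Gap(z_k)\|\nabla\ph\|_\infty\to0 .
\]
Hence $\Res(z)=0$ and $\Gap(z)=0$, that is, $z$ satisfies \eqref{weak} and
\eqref{energy}.

We have $\|z-z_0\|_2\le2\delta_0$, and $z\ne z_0$ because $\Gap(z_0)>0$. Letting
$\delta_0\to0$ we obtain infinitely many solutions. This proves (b) and completes the
proof of Theorem \ref{main}. \qed

\begin{rem}\label{bounded}
Let $\Om$ be a bounded Lipschitz domain and $f\in L^2(\Om)$. The proof applies with
$\DD=\R^3\setminus\Om$, $\TT=\Cs(\Om)$, $u=v$, and with $F$, $\ph^0$ and $\ph_\DD$ equal
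to zero. The balls which contained $\DD$ are now chosen to contain $\overline\Om$, and
the last paragraph of the proof of Lemma \ref{smooth} is not needed. One obtains
Theorem \ref{main} for the no-slip problem in $\Om$, with
$\|\nabla v\|_2^2=\int f\cdot v$.

In this setting it is easy to see that (b) does occur. If $f$ is not a gradient,
choose $\ph\in\Cs(\Om)$ with $\int f\cdot\ph>0$. For $0<t\le1$ and fixed $\Rey$,
\[
\Gap(t\ph)=t\int f\cdot\ph-t^2\|\nabla\ph\|_2^2,\qquad
M\err{\Res(t\ph)}\le C(\We^{-1}+t^2).
\]
So $t\ph$ is strict for a small fixed $t$ and all large $\We$.
\end{rem}

\section{The proofs of Theorems \ref{wake} and \ref{unique}}

\subsection{The wake}

We follow the classical perturbation argument for the Navier--Stokes equations
(see \cite[Chapter X]{Ga}), applied only to the low frequencies.

Let $v$ be a weak solution, and let $p'$ be its pressure, cut off so that it vanishes
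near $\DD$. Then $f_0=-\dv T(v)+\nabla p'$ is a distribution on $\R^3$ with compact
support. Testing \eqref{weak} by fields which are constant on a large ball shows that
its integral is $F_*$. Applying \eqref{id1} to $u$, we obtain in $\R^3$
\[
-\Delta u-\We\de_1\Delta u+\Rey\de_1u+\nabla p'
=f_0+\dv Z-(\Rey-\We\Delta)(u\cdot\nabla u),
\]
where $Z$ is quadratic in $\nabla u$, so that $Z\in L^1$. The symbol on the left and
the Oseen symbol are
\[
h(\xi)=|\xi|^2+i\xi_1(\Rey+\We|\xi|^2),\qquad h_0(\xi)=|\xi|^2+i\Rey\xi_1 .
\]
Clearly $|h|\ge|h_0|$, and
\begin{equation}\label{levels}
|\{|h_0|^{-1}>t\}|\le Ct^{-2},\qquad |\{|\xi|\,|h_0|^{-1}>t\}|\le Ct^{-4}.
\end{equation}

Let $\phi\in C_c^\infty(\R^3)$ be equal to $1$ near the origin, and define $U$ by
$\hat U=\phi\hat u$. Since $\nabla u\in L^2$, we have $u-U\in W^{1,2}$. Let $K$ be the
multiplier $\phi\mathbb P/h$, where $\mathbb P$ is the symbol of the Leray projection,
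and let $K'=K(\Rey-\We\Delta)$. By \eqref{levels} and Theorem \ref{horm}, $K$ and $K'$
map $L^q$ to $L^{2q/(2-q)}$ for $1<q<2$. Their symbols have compact support, so one can
insert a convolution with a Schwartz function. Hence they map functions in $L^1$,
their derivatives and compactly supported distributions into every $L^r$ with
$2<r<\infty$. We have
\begin{equation}\label{rep}
U=Kf_0+K\dv Z-K'(u\cdot\nabla u),
\end{equation}
because both sides are in $L^6$ and their Fourier transforms agree away from the
origin.

Fix $r\in(2,6)$. Put $G_1=\nabla u\,1_{\{|x|>\rho\}}$ and $G_2=\nabla u-G_1$. Then
\[
u\cdot\nabla u=G_1U+G_1(u-U)+G_2u,
\]
and the last two terms are in $L^1$. So $U=U_0-K'(G_1U)$ with $U_0\in L^r\cap L^6$. The
map $V\mapsto K'(G_1V)$ has norm at most $C\|G_1\|_2$ on $L^r$ and on $L^6$. For large
$\rho$ it is a contraction on both spaces, and the Neumann series shows that $U\in L^r$.
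Thus $u\in L^r$ for $2<r\le6$.

In particular $u\otimes u\in L^{4/3}$. By the second bound in \eqref{levels}, $K\dv$ and
$K'\dv$ map $L^{4/3}$ to $L^2$. So the last two terms in \eqref{rep} are in $L^2$, and
$u-Kf_0\in L^2$. Finally $\hat f_0(\xi)=F_*+O(|\xi|)$ near the origin, the functions
$\phi|\xi|/h$ and $(1-\phi)/h_0$ are in $L^2$, and
\[
\Big|\frac1h-\frac1{h_0}\Big|=\frac{\We|\xi_1||\xi|^2}{|h||h_0|}\le\frac\We\Rey .
\]
Since the Fourier transform of $\OO$ is $\mathbb P/h_0$, Plancherel's theorem gives
$Kf_0-\OO F_*\in L^2$. This proves Theorem \ref{wake}. \qed

\subsection{Uniqueness}

We use a relative energy argument. Let $v$ be a weak solution satisfying
\eqref{energy} with $\le$. Let $\tilde u\in\TT$ with $\tilde u_\DD=-e_1$, and put
$\tilde v=e_1+\tilde u$, $w=v-\tilde v$ and
\begin{align*}
N_1(\tilde v;w)&=\int\big(A(\tilde v)+\We\,\tilde v\cdot\nabla A(\tilde v)
+\We\,Q(\nabla\tilde v)\big):\nabla w+\Rey\int(\tilde v\cdot\nabla\tilde v)\cdot w,\\
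N_2(w;\tilde u)&=\We\int\big(Q(\nabla w):\nabla\tilde u
-A(w):(w\cdot\nabla)\nabla\tilde u\big)+\Rey\int(w\cdot\nabla w)\cdot\tilde u .
\end{align*}
The map $z\mapsto N(e_1+z;\tilde u)$ is a quadratic polynomial with leading part
$N_2(z;\tilde u)$. Differentiating \eqref{id3} at $z=\tilde u$ in the direction $w$
gives
\[
N(v;\tilde u)+N_1(\tilde v;w)
=\|\nabla\tilde u\|_2^2+2\int\nabla\tilde u:\nabla w+N_2(w;\tilde u).
\]
This holds first for $w\in\Cs(\R^3)$. It extends to our $w$, since all terms are
continuous in the $W^{1,2}$ norm on a ball containing the support of $\tilde u$. By
\eqref{weak}, $N(v;\tilde u)=F\cdot e_1+\int f\cdot\tilde u$. The energy inequality now
yields
\begin{equation}\label{rel}
\|\nabla w\|_2^2\le N_2(w;\tilde u)-N_1(\tilde v;w)+\int f\cdot w .
\end{equation}

We let $\tilde v$ tend to $\bar v$ in two steps. First we cut $\bar u=\bar v-e_1$ off at
a large radius $\rho$, and restore the divergence by Bogovskii's operator in
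$B_{2\rho}\setminus B_\rho$ (see \cite[Section III.3]{Ga}). As $\rho\to\infty$, these
fields converge to $\bar u$ in $L^3\cap L^\infty$, their gradients converge in
$L^{3/2}\cap L^\infty$, and their second gradients in $L^2(\Om)\cap L^4(\Om)$.

For fixed $\rho$ we then apply \eqref{piola} and mollify at the scale $ct/2$. As
$t\to0$, the fields converge uniformly, their gradients converge boundedly in measure,
and their second gradients converge in $L^4$ outside the layer $\{0<d<Ct\}$. In this
layer $|\tilde v|\le Ct$ and $|\nabla^2\tilde v|\le C/t$. By Hardy's inequality, its
contribution to the terms of \eqref{rel} with second derivatives is at most
\[
C\int_{\{0<d<Ct\}}\Big(|\nabla w|+|\nabla w|\frac{|w|}d\Big)\to0 .
\]
Since $u\in L^3$ by Theorem \ref{wake}, all other terms pass to the limit in both
steps. So \eqref{rel} holds for $\tilde v=\bar v$ and $w=v-\bar v$, with second
derivatives taken in $\Om$.

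The same two operations approximate $w$ by fields in $\Cs(\Om)$ in the norm
$\|\nabla w\|_2+\|w\|_3$. The equation for $\bar v$ therefore gives
$N_1(\bar v;w)=\int f\cdot w$. By the inequalities of H\"older and Sobolev,
\[
\|\nabla w\|_2^2\le N_2(w;\bar u)\le Cc_0\|\nabla w\|_2^2
\]
with an absolute constant $C$. If $Cc_0<1$, then $w=0$. This proves Theorem
\ref{unique}. \qed

\end{document}
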